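# A short proof for list embeddings of connected graphs on convex point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Depian, Dorfer, Klemz, Pfretzschner and Schlipf gave two algorithms for drawing a connected graph without crossings on points in convex position, when each vertex has a list of admissible points. One runs in polynomial time for a prescribed embedding. The other is fixed-parameter tractable in the maximum degree. We give a short proof of their theorem. One lemma describes the crossing-free vertex orders, and one identity extends greedy subsequence matching from a single order to all of them. The proof also removes the list size from both running times.

## 1. Introduction

Let $G$ be a connected simple graph with $n\ge2$ vertices and maximum degree $\Delta$. Let $S$ be a set of $s\ge n$ points in convex position, numbered $1,\dots,s$ counterclockwise. Each vertex $v$ has a list $L(v)\subseteq S$, and $\ell=\max_v|L(v)|$.

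A *placement* puts the vertices on distinct points of $S$ and draws the edges as segments. A *realization* is a planar placement in which every $v$ lies on a point of $L(v)$. An *embedding* specifies the counterclockwise order of the edges at each vertex and which of the resulting faces is the outer one. As in [1], we assume that $G$ has $O(n)$ edges, since otherwise it is not planar.

**Previous results.** Frati et al. [2] proved NP-completeness for 2-colored trees on 2-colored convex point sets, and left the case of binary trees open. Depian et al. [1, Section 3.2] settled it with their main algorithmic theorem. It finds a realization, or decides that none exists,

- in $O(n\ell s)$ time if the embedding is prescribed, and
- in $O(\Delta!\,n\ell s)$ time if it is not,

both in $O(ns)$ space. I know of no other proof and no better bounds. We prove this theorem in the following stronger form.

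> **Theorem.**
>
> (a) Given an embedding of $G$, one can find a realization with that embedding, or decide that none exists, in $O(ns)$ time and space.
>
> (b) One can find a realization of $G$, or decide that none exists, in $O(\Delta!\,ns)$ time and $O(ns)$ space.

**What is new.** Like [1], we use the tree of blocks and tabulate the earliest end for each start. In [1], the table entries are defined by partial drawings, so planarity and optimality must be maintained together. That proof needs:

- an observation on moving the root of a partial drawing;
- a cutvertex subroutine with two side conditions, which tries every position of the cutvertex;
- separate cases for bridges and 2-connected blocks, the latter with a four-part invariant and an exchange argument.

Our proof has no partial drawings and needs none of these steps. The geometry is settled once, without reference to the lists (Lemma 1). Optimality follows from the identities (2). Recurrence (3) replaces the search for the position of a cutvertex, which saves the factor $\ell$. Parts (a) and (b) use the same algorithm with different sets of allowed child orders.

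**Credit and tools.** It is known that the crossing-free circular orders of a connected graph are described by a PQ-tree; see [3, 4]. Lemma 1 is a version of this fact that also records the embedding, and we prove it directly. Dynamic programming over such families of orders appears in [5, 6]. Greedy subsequence matching is folklore.

Besides elementary facts on blocks and plane graphs, we use two classical linear-time algorithms, as does [1]. One computes the blocks of a graph [7]. The other finds an outerplane embedding or reports that none exists (apply the planar embedding algorithm of [8] to $G$ plus a vertex adjacent to all others).

## 2. The crossing-free orders

Every planar placement is *outerplane*: all vertices lie on the outer face. Fix an outerplane embedding $\mathcal G$ of $G$, namely the given one in (a) and an arbitrary one in (b). If this is impossible, the answer is no.

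The *blocks* of $G$ are its bridges and its maximal 2-connected subgraphs. Let $T$ be the tree whose nodes are all vertices and all blocks of $G$, with each vertex joined to the blocks containing it. It has $O(n)$ nodes. Root $T$ at a vertex $r$ that is not a cutvertex, so that $r$ has a single child, a block $R$. For a node $x\ne r$, let $D(x)$ be the set of vertices of $G$ in the subtree rooted at $x$.

In an outerplane drawing, each block is bounded by a cycle through all its vertices (a bridge counts as a cycle of length two). No vertex lies inside this cycle, so its inside contains only the other edges of the block. Hence the edges of a block are consecutive at each of its vertices, and are ordered like their other ends along the cycle.

The drawing therefore orders the vertices counterclockwise around each block, and the blocks counterclockwise around each vertex. Reading these cyclic orders from the parent gives a *child order* at each node $x\ne r$. The child orders depend only on the embedding, and can be read off in one walk around the outer face. Conversely, they determine the embedding: they give the order of the edges at every vertex, and the outer face is the face at $r$ outside the cycle of $R$.

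**Lemma 1.** *Let $\pi$ list the vertices of a placement counterclockwise, starting with $r$. The placement is planar if and only if*

*(i) every $D(x)$ is an interval of $\pi$, and*

*(ii) the cyclic order of each block's vertices in $\pi$ is that of $\mathcal G$ or its reverse.*

*In this case, the child order of the placement at each node is the left-to-right order in $\pi$ of the intervals $D(y)$ of its children $y$.*

*Proof.* Two edges cross exactly when their four ends alternate in $\pi$. Also, two disjoint paths whose ends alternate must cross, since both stay in the convex hull of $S$.

Suppose the placement is planar. The edge of $T$ above $x$ joins some vertex $v$ and some block $B$. Deleting it separates $v$ from $B-v$ and splits no other block. Since $B-v$ is connected, both $D(x)$ and its complement induce connected subgraphs of $G$. If $D(x)$ were not an interval, $\pi$ would contain $r,a,c,b$ in this order, with $a,b\in D(x)$ and $c\notin D(x)$. An $a$–$b$ path in $D(x)$ would then cross an $r$–$c$ path in the complement. This proves (i).

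Next let $uv$ be an edge of the cycle $C$ that bounds a block in $\mathcal G$. The possibly empty path $C-u-v$ does not cross $uv$, so it lies on one side of it. Thus $u$ and $v$ are cyclically consecutive among the vertices of the block. This proves (ii).

Conversely, assume (i) and (ii), and let $e,f$ be edges without a common end. If they belong to the same block, they are drawn in $\mathcal G$ as disjoint curves in the closed disk bounded by its cycle. So their ends do not alternate on that cycle, nor, by (ii), in $\pi$. Otherwise, take a vertex $v$ on the path of $T$ between their blocks, and say $v\notin e$. Deleting the edge of $T$ that leaves $v$ towards the block of $e$ separates the ends of $e$ from the ends of $f$. So some interval $D(x)$ contains both ends of one edge and neither end of the other, and again the ends do not alternate.

For the last statement, note that the vertices around a block come in the cyclic order of $\pi$. So do the other ends of the edges around a vertex. In either case, at a node $x$, each child $y$ is represented by vertices in the interval $D(y)$, and the parent by vertices outside the interval $D(x)$. Reading from the parent thus lists the children from left to right. ∎

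Call an order of the children of a node *allowed* as follows.

- In (a), only the child order of $\mathcal G$ is allowed.
- In (b), the child order of $\mathcal G$ and its reverse are allowed at a block, and every order is allowed at a vertex.

We write vertex orders as words, and $XY$ for the set of all concatenations of a word of $X$ with a word of $Y$. For blocks $B$ and vertices $v\neq r$, define

$$
\begin{aligned}
W(B)&=\bigcup_{(y_1,\dots,y_k)} W(y_1)\cdots W(y_k),\\
W(v)&=\bigcup_{(y_1,\dots,y_k)}\ \bigcup_{j=0}^{k}\ W(y_1)\cdots W(y_j)\;v\;W(y_{j+1})\cdots W(y_k),
\end{aligned}
\tag{1}
$$

where $(y_1,\dots,y_k)$ ranges over the allowed orders of the node's children. For a leaf this means $W(v)=\{v\}$.

The set $D(x)$ is the disjoint union of the sets $D(y)$ of its children and, if $x$ is a vertex, of $\{x\}$. By induction, $W(x)$ therefore consists of exactly those orders of $D(x)$ in which every subtree forms an interval and all child orders are allowed. So Lemma 1 gives:

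**Corollary 2.** *A placement is planar, and in case (a) has embedding $\mathcal G$, if and only if $\pi=rw$ for some $w\in W(R)$.*

## 3. Matching all orders at once

Go around $S$ twice, using *positions* $1,\dots,2s$, where $q$ and $q+s$ name the same point. For a position $p$ and a vertex $v$, let

$$p\cdot v=\text{the least position } q>p \text{ whose point is in } L(v).$$

This is $\infty$ if there is no such position, and $\infty\cdot v=\infty$. For a word $w$, obtain $p\cdot w$ by applying its letters from left to right. For a set $X$ of words, put $p\cdot X=\min_{w\in X}p\cdot w$.

All these maps are nondecreasing in $p$, and

$$
p\cdot(X\cup Y)=\min(p\cdot X,\;p\cdot Y),\qquad p\cdot(XY)=(p\cdot X)\cdot Y. \tag{2}
$$

The first identity is immediate. In the second, the left side equals $\min_{w\in X}\,(p\cdot w)\cdot Y$, and by monotonicity a word minimizing $p\cdot w$ attains this minimum.

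**Lemma 3.** *The required realization exists if and only if $p\cdot W(R)<p+s$ for some $p\in L(r)\subseteq\{1,\dots,s\}$.*

*Proof.* Suppose $p\cdot w<p+s$ for some $w=v_1\cdots v_{n-1}\in W(R)$. Put $r$ at $p$ and $v_i$ at $p\cdot(v_1\cdots v_i)$. These positions increase strictly and stay below $p+s$. So the points are distinct and admissible, and their counterclockwise order is $rw$. Corollary 2 applies.

Conversely, by Corollary 2 a realization of the required kind has order $rv_1\cdots v_{n-1}$ with $w=v_1\cdots v_{n-1}\in W(R)$. It occupies positions $p=q_0<q_1<\dots<q_{n-1}<p+s$ with $p\in L(r)$. Since $q_{i-1}\cdot v_i\le q_i$ for all $i$, monotonicity gives $p\cdot w\le q_{n-1}<p+s$. ∎

**Proof of the Theorem.** Tabulate all values $p\cdot v$ by one backward sweep per vertex, in $O(ns)$ time. Then tabulate $F_x(p)=p\cdot W(x)$ for all $p$ and all nodes $x\ne r$, from the leaves up, as follows.

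Fix $x$, $p$ and an allowed order $(y_1,\dots,y_k)$. Let $X_i=W(y_1)\cdots W(y_i)$. If $x$ is a vertex $v$, let $Y_i$ be the union of the $i+1$ products obtained by inserting $v$ before, between or after these factors. Then

$$X_i=X_{i-1}W(y_i),\qquad Y_i=Y_{i-1}W(y_i)\ \cup\ X_i\,v,$$

because $v$ comes either before the last factor or after it. By (2), the values $\alpha_i=p\cdot X_i$ and $\beta_i=p\cdot Y_i$ satisfy

$$
\begin{aligned}
\alpha_0&=p, & \alpha_i&=F_{y_i}(\alpha_{i-1}),\\
\beta_0&=p\cdot v,\qquad & \beta_i&=\min\bigl(F_{y_i}(\beta_{i-1}),\ \alpha_i\cdot v\bigr).
\end{aligned}
\tag{3}
$$

By (1), $F_x(p)$ is the minimum, over the allowed orders, of $\alpha_k$ if $x$ is a block and of $\beta_k$ if $x$ is a vertex. Lemma 3 now decides the instance from $F_R$.

*Time and space.* One allowed order costs $O(k+1)$ time for each $p$, and the numbers $k+1$ sum to $O(n)$ over $T$. A node has one allowed order in (a), and at most $\max(2,\Delta!)$ in (b). The total time is thus $O(ns)$ in (a) and $O(\Delta!\,ns)$ in (b). We generate the orders one at a time, so the space is $O(ns)$.

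*Finding the realization.* To output a word attaining a finite entry $F_x(p)$, recompute that entry and trace back the minima to find a product in (1) that attains it. Expand its factors from left to right, recursing into each child with the position reached so far. Starting from $R$, this recomputes one entry per node, so it stays within the bounds. Place the resulting word as in Lemma 3. ∎

## 4. A single-exponential variant

The proof of the Theorem is complete. With some extra space, (2) also lets us replace $\Delta!$ by $2^\Delta$. We use the standard subset recurrence, which is applied to PQ-trees in [6].

**Proposition 4.** *Problem (b) can be solved in $O(2^\Delta ns)$ time and $O(ns+2^\Delta)$ space.*

*Proof.* Let $v\ne r$ be a vertex with children $y_1,\dots,y_k$. It lies in $d=k+1$ blocks, so $d\le\Delta$. In (b), $W(v)$ is the union of the products, in all orders, of the sets $\{v\},W(y_1),\dots,W(y_k)$. Call these sets $Z_1,\dots,Z_d$. For fixed $p$, put

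$$g(\emptyset)=p,\qquad g(J)=\min_{j\in J}\ g(J\setminus\{j\})\cdot Z_j\quad\text{for }\emptyset\ne J\subseteq\{1,\dots,d\}.$$

By (2) and induction, $g(J)$ is the minimum of $p\cdot Z$ over all products $Z$ of the sets $Z_j$, $j\in J$, in any order. Hence $F_v(p)=g(\{1,\dots,d\})$. Computing this takes $O(2^dd)$ time and $O(2^d)$ reusable space. The numbers $d$ sum to $O(n)$, and the rest of the algorithm is unchanged. ∎
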